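\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\CC}{{\cal C}}
\newcommand{\EE}{{\cal E}}
\newcommand{\LL}{{\cal L}}
\newcommand{\MM}{{\cal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\newcommand{\ssupp}{\operatorname{sing\,supp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Oscillator and thermostat: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Treschev's theorems on a Lagrangian system coupled to a continuum of harmonic oscillators with finite total energy. The theorem on the spectrum of a solution comes from the energy bound and Fatou's lemma. The final dynamics, both linear and nonlinear, then follows from one frequency cut-off. Wiener's lemma, the calculus of singular supports and the spectral theorem are not needed.
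\end{abstract}

\section{Introduction}

A mechanical system attached to a linear medium can come to rest although the total energy is conserved. Results of this kind are known for a particle in a wave field \cite{KSK}, for systems with a relaxation kernel \cite{Din}, and for many other models, see the survey \cite{KK}. Treschev \cite{Tr} treated a medium made of independent harmonic oscillators (a thermostat). He observed that a motion of finite energy cannot drive any of these oscillators at resonance. His method was extended to several degrees of freedom, several thermostats and networks by Dymov \cite{Dym12,Dym18} and Saulin \cite{Sau}.

The absence of resonances is expressed by a simple estimate, inequality (\ref{main}) below. Most of the work in \cite{Tr} goes into passing from this estimate to the behavior at large times. One first lets the time tend to infinity and obtains a distribution. Then one divides it by the coupling function, which requires a local Wiener lemma for measures. Finally one develops a calculus of singular supports and, in the linear case, invokes the spectral theorem. The proof in \cite{Dym18} rests on the same division lemma and calculus, and the proof in \cite{KSK} on Wiener's Tauberian theorem.

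Here we divide first and pass to the limit afterwards. At a finite time the estimate is a bound in $L_2$, where division by a continuous function without zeros needs no justification. The limit is taken on the time axis, by Fatou's lemma. In the linear case we obtain a similar estimate at the frequencies missing from the thermostat, by means of auxiliary oscillators. After that the linear and the nonlinear cases are settled by the same lemma.

Let us describe the model. On a smooth finite-dimensional manifold $M$ we have a Lagrangian $\LL_0=\frac12\langle A(x)\dot x,\dot x\rangle-V_0(x)$ and a function $f:M\to\mR$. The oscillator of the thermostat with frequency $\nu\in\mR$ has coordinate $\xi(\nu,t)$, density $\rho(\nu)$ and coupling coefficient $\kappa(\nu)$, all real. The motion is governed by
\begin{align}
\label{1st}
 \frac d{dt}\frac{\partial\LL_0}{\partial\dot x}-\frac{\partial\LL_0}{\partial x}
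   &=\frac{\partial f}{\partial x}\,\ph,
 & \ph(t)&=\int\kappa(\nu)\,\xi(\nu,t)\,d\nu,\\
\label{2nd}
 \rho\,(\ddot\xi+\nu^2\xi)&=\kappa\psi,
 & \psi(t)&=f(x(t)),
\end{align}
with data $x_0,\dot x_0,\xi_0,\dot\xi_0$ at $t=0$. Integrals without limits are taken over $\mR$, and (\ref{2nd}) is required for almost every $\nu$. The energy equals
$$
 E=\frac12\langle A\dot x,\dot x\rangle+V_0+\frac12\EE-\psi\ph,\qquad
 \EE=\int\rho\,(\dot\xi^2+\nu^2\xi^2)\,d\nu .
$$

Theorems 1--5 below are numbered as in the arXiv version of \cite{Tr}, to which all our comparisons refer. In Section \ref{sec:mth} we state the existence theorem and the main general result, Theorem \ref{theo:main}, with the hypotheses and conclusions of \cite{Tr}.

Section \ref{sec:exa} deals with the final dynamics of a one-dimensional oscillator. Two of the printed statements have to be corrected there. The hypothesis of Theorem 3 in \cite{Tr} lacks a term (Remark \ref{rem:misprint}). In Theorem 5 the existence of limits requires that the critical points do not fill an interval (Proposition \ref{prop:flat}). We show by examples that both corrections are necessary.

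Theorem \ref{theo:existence} is proved in Section \ref{sec:existence}, and Theorem \ref{theo:main} in Section \ref{sec:spectra}. Section \ref{sec:lemmas} is independent of the rest and contains the two lemmas on which the argument is based. No result of the papers cited above is assumed.

\section{Technical theorems}
\label{sec:mth}

We write $\hat u(\nu)=\int e^{-i\nu\tau}u(\tau)\,d\tau$ for the Fourier transform, $\|\cdot\|$ for the $L_2$-norm, and
$$
 \hat u_t(\nu)=\int_0^t e^{-i\nu\tau}u(\tau)\,d\tau,\qquad t\in\mR .
$$
Let $\CC_0^\pm$ consist of the bounded uniformly continuous functions with limit zero at $\pm\infty$, and let $\CC_0=\CC_0^+\cap\CC_0^-$. By $\MM$ we denote the finite complex measures on $\mR$, and by $\hat\MM$ their Fourier transforms, which are bounded continuous functions. For $\mu\in\MM$ and a bounded continuous $u$, the product $\hat\mu\hat u$ means the Fourier transform of $\mu*u$.

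Following \cite{Tr}, we say that $\lambda\notin\ssupp\hat u$ if $\lambda$ has a neighborhood $I$ such that $\mu*u\in\CC_0$ for all $\mu\in\MM$ with $\supp\hat\mu\subset I$.

Put
$$
 \hat a=\kappa/\sqrt\rho,\qquad \hat b=\hat a/\nu,\qquad \hat w=-2\pi i\,\hat a\hat b,
$$
with the convention that $\kappa=\hat a=0$ where $\rho=0$. The hypotheses are as follows.
\medskip

{\bf H1}. {\it $A,V_0,f$ are smooth, $A>0$, $\rho\ge0$, and $\supp\kappa\subset\supp\rho$.}

{\bf H2}. {\it $\hat a,\hat b\in L_2$.} We put $K=\|\hat b\|^2$.

{\bf H3}. {\it The function $V=V_0-Kf^2/2$ (the effective potential) is bounded below and has compact sublevel sets.}

{\bf H4}. {\it $\EE(0)<\infty$.}

\begin{theo}
\label{theo:existence}
Under {\bf H1}--{\bf H4} the solution exists for all $t\in\mR$, and its energy is finite and constant. The point $(x,\dot x)$ stays in a compact set, $\EE$ is bounded, and $\psi,\ph$ are bounded and Lipschitz. Moreover,
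\begin{equation}
\label{main}
 \sup_{t\in\mR}\|\hat a\hat\psi_t\|<\infty .
\end{equation}
\end{theo}

{\bf H5}. {\it $\hat a,\hat a'\in\hat\MM$ and $\hat a(0)=\hat w(0)=0$.}
\medskip

In particular, $\hat a$ is Lipschitz and the set $\sigma=\{\nu:\hat a(\nu)\ne0\}$ is open. The response of the thermostat is described by the kernels
$$
 k(\tau)=\frac{w(\tau)-w(-\tau)}2=\int\hat a\hat b\,\sin\nu\tau\,d\nu,\qquad
 w_\diamond^\pm=\pm k\,\chi_{\{\pm\tau>0\}},
$$
where $\chi$ denotes a characteristic function.

\begin{prop}
\label{prop:w}
Assume {\bf H2} and {\bf H5}. Then

(a) $\hat b\in\hat\MM$ and $w,k,w_\diamond^\pm\in L_1$;

(b) if $\hat a(\lambda)=\hat a(-\lambda)=0$, then
$\displaystyle\hat w_\diamond^\pm(\lambda)=\int\frac{\hat a^2\,d\nu}{\nu^2-\lambda^2}$.
In particular, $\hat w_\diamond^\pm(0)=K$.
\end{prop}

{\it Proof}. (a) Let $\hat a'=\hat\mu$, $\mu\in\MM$. Then $\hat b(\nu)=\int_0^1\hat\mu(s\nu)\,ds$ is the Fourier transform of the image of the measure $ds\otimes\mu$ under the map $(s,\tau)\mapsto s\tau$. Hence $w=-2\pi i\,a*b$ is a finite measure. It has a continuous density because $\hat w\in L_1$. Thus $w\in L_1$.

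(b) For $\delta>0$ Fubini's theorem gives
$$
 \int_0^{\pm\infty}e^{-\delta|\tau|-i\lambda\tau}k(\tau)\,d\tau
 =\int\frac{\hat a^2\,d\nu}{\nu^2-(\lambda\mp i\delta)^2}.
$$
Let $\delta\to0$. The integrand on the right is dominated by $\hat a^2/|\nu^2-\lambda^2|$, which is integrable since $\hat a\in L_2$ is Lipschitz and vanishes at $\pm\lambda$. \qed

\begin{theo}
\label{theo:main}
Under {\bf H1}--{\bf H5} the bounded functions $\psi$ and $\ph$ have the following properties:

(1) $\hat a\hat\psi\in L_2$, $\;\hat w\hat\psi\in L_1$, and $\ssupp\hat\psi\cap\sigma=\emptyset$;

(2) $\hat\ph=\hat w_\diamond^\pm\hat\psi+\hat\thet^\pm$, that is, $\ph=w_\diamond^\pm*\psi+\thet^\pm$, with $\thet^\pm\in\CC_0^\pm$.
\end{theo}

\section{Examples}
\label{sec:exa}

\subsection{One degree of freedom}

Throughout this section $M=\mR$, $A=1$ and $f=x$. Then $\psi=x$, and (\ref{1st}) reads
\begin{equation}
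\label{osc}
 \ddot x+V'(x)=\ph-Kx .
\end{equation}
We assume {\bf H1}--{\bf H5} and the following condition, modeled on the Klein--Gordon equation.
\medskip

{\bf T}. {\it There is $\nu_0\ge0$ such that $\hat a=0$ on $[-\nu_0,\nu_0]$ and $\hat a>0$ elsewhere.}
\medskip

\noindent
The other parts of Hypothesis {\bf T} in \cite{Tr} follow from this one and Proposition~\ref{prop:w}. Since $\hat a$ is continuous, (\ref{main}) implies
\begin{equation}
\label{loc}
 \sup_t\|\hat x_t\|_{L_2(J)}<\infty\quad\mbox{for every compact }J\subset\sigma .
\end{equation}
We combine this with Lemma \ref{lem:taub}: a bounded Lipschitz function $u$ lies in $\CC_0$ if, uniformly in $t$, the functions $\hat u_t$ are bounded locally in $L_2$ outside a finite set $\Lambda$ and are bounded at the points of $\Lambda$.

\subsection{The linear case}

Let $V_0=vx^2/2$, where $v>K$ by {\bf H3}. For $|\lambda|\le\nu_0$ put $g_\lambda(\nu)=\hat a(\nu)/(\nu^2-\lambda^2)$ on $\sigma$, $g_\lambda=0$ outside $\sigma$, and
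$$
 \Phi(\lambda)=v-\lambda^2-\hat w_\diamond^\pm(\lambda)
              =v-\lambda^2-\int\hat a g_\lambda\,d\nu .
$$
We have $0\le g_\lambda\le g_{\nu_0}$. If $\nu_0>0$, then $(1+\nu^2)g_{\nu_0}\in L_2$, because $\hat a\in L_2$ is Lipschitz and vanishes at $\pm\nu_0$. The function $\Phi$ is even and continuous, it strictly decreases on $[0,\nu_0]$, and $\Phi(0)=v-K>0$.

\begin{theo}
\label{theo:empty}
If $\Phi(\nu_0)>0$, then $x\in\CC_0$.
\end{theo}

\begin{theo}
\label{theo:linear}
If $\Phi(\nu_0)<0$ and $\lambda_0$ is the zero of $\Phi$ in $(0,\nu_0)$, then
$$
 x(t)=\alpha e^{i\lambda_0t}+\overline\alpha e^{-i\lambda_0t}+\thet(t),\qquad
 \alpha\in\mC,\quad\thet\in\CC_0 .
$$
\end{theo}

{\it Proof of Theorems \ref{theo:empty} and \ref{theo:linear}}. If $\nu_0=0$, then $\Phi(\nu_0)>0$ and the assertion is a special case of Theorem \ref{theo:nonlin} below. So let $\nu_0>0$. With $\eta=\sqrt\rho\,\xi$, restricted to $\sigma$, the system becomes
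\begin{equation}
\label{lin}
 \ddot x=-vx+\int\hat a\eta\,d\nu,\qquad \ddot\eta=-\nu^2\eta+\hat ax .
\end{equation}
By Theorem \ref{theo:existence}, $\eta$ and $\dot\eta$ are bounded in $L_2(\sigma)$.

For $|\lambda|\le\nu_0$ consider the auxiliary oscillator
$$
 q_\lambda=x+\int g_\lambda\eta\,d\nu .
$$
Since $(1+\nu^2)g_\lambda\in L_2$, we may differentiate twice under the integral, and (\ref{lin}) gives
\begin{equation}
\label{q}
 \ddot q_\lambda+\lambda^2q_\lambda=-\Phi(\lambda)\,x .
\end{equation}
After multiplication by $e^{-i\lambda t}$ the left-hand side is the derivative of $e^{-i\lambda t}(\dot q_\lambda+i\lambda q_\lambda)$. Therefore
\begin{equation}
\label{gap}
 |\Phi(\lambda)|\,|\hat x_t(\lambda)|
 \le2\sup_\tau|\dot q_\lambda(\tau)+i\lambda q_\lambda(\tau)| .
\end{equation}
It suffices to bound $\hat x_t(\lambda)$ uniformly in $t\in\mR$ and $|\lambda|\le\nu_0$. Indeed, then (\ref{loc}) and Lemma \ref{lem:taub} with $\Lambda=\{\pm\nu_0\}$ show that $x\in\CC_0$.

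The right-hand side of (\ref{gap}) is bounded uniformly in $\lambda$, and $\Phi\ge\Phi(\nu_0)$. This proves Theorem \ref{theo:empty}.

Now let $\Phi(\lambda_0)=0$. For every solution $r$ of $\ddot r=-\lambda_0^2r$, the pair $(x,\eta)=(r,rg_{\lambda_0})$ solves (\ref{lin}) and has finite energy. By (\ref{q}) we can take $r=q_{\lambda_0}/(1+\|g_{\lambda_0}\|^2)$. Subtracting this solution, we reduce Theorem \ref{theo:linear} to showing that $x\in\CC_0$ when $q_{\lambda_0}\equiv0$. In that case
\begin{align*}
 q_\lambda&=q_\lambda-q_{\lambda_0}
   =(\lambda^2-\lambda_0^2)\int_\sigma\frac{g_\lambda\eta}{\nu^2-\lambda_0^2}\,d\nu,\\
 \Phi(\lambda)&=\Phi(\lambda)-\Phi(\lambda_0)
   =-(\lambda^2-\lambda_0^2)\Big(1+\int g_\lambda g_{\lambda_0}\,d\nu\Big).
\end{align*}
On $\sigma$ we have $\nu^2-\lambda_0^2\ge\nu_0^2-\lambda_0^2>0$. Hence the right-hand side of (\ref{gap}) is at most $C|\lambda^2-\lambda_0^2|\le C|\Phi(\lambda)|$, with $C$ independent of $\lambda$. Thus $|\hat x_t(\lambda)|\le C$ for $\lambda\ne\pm\lambda_0$, and by continuity on all of $[-\nu_0,\nu_0]$. \qed

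\begin{rem}
\label{rem:misprint}
In \cite{Tr} the hypotheses of these theorems are printed as $\hat w_\diamond^\pm(\nu_0)<v$ and $\hat w_\diamond^\pm(\nu_0)>v$. The second implies ours. In the first, $v$ should be $v-\nu_0^2$: the proof in \cite{Tr} also uses $\Phi(\nu_0)>0$. This condition is necessary. If $\Phi(\nu_0)\le0$, then $\Phi$ has a zero $\lambda_0\in(0,\nu_0]$, and $(1,g_{\lambda_0})\cos\lambda_0t$ is a periodic solution of finite energy.
\end{rem}

\subsection{The nonlinear case}

Now $V_0$ is arbitrary, subject to {\bf H1} and {\bf H3}. Let $\mathrm{Cr}=\{x:V'(x)=0\}$.

\begin{theo}
\label{theo:nonlin}
Let $\nu_0=0$. Then $\dot x\in\CC_0$, and the limit points of $x(t)$ as $t\to+\infty$, and likewise as $t\to-\infty$, form a connected subset of $\mathrm{Cr}$. In particular, if $\mathrm{Cr}$ contains no interval, the limits $x_\pm=\lim_{t\to\pm\infty}x(t)$ exist and belong to $\mathrm{Cr}$.
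\end{theo}

{\it Proof}. The function $u=\dot x$ is bounded, and by (\ref{osc}) it is Lipschitz. Integration by parts gives
$$
 \hat u_t(\nu)=i\nu\,\hat x_t(\nu)+e^{-i\nu t}x(t)-x(0).
$$
By (\ref{loc}) and the boundedness of $x$, Lemma \ref{lem:taub} applies with $\Lambda=\{0\}$. So $\dot x\in\CC_0$. Consequently $x(t-\tau)-x(t)\to0$ as $|t|\to\infty$, locally uniformly in $\tau$. By Theorem \ref{theo:main}(2), Proposition \ref{prop:w} and dominated convergence,
$$
 \ph(t)-Kx(t)=\int w_\diamond^\pm(\tau)\big(x(t-\tau)-x(t)\big)\,d\tau+\thet^\pm(t)\to0,
 \qquad t\to\pm\infty .
$$
Integrating (\ref{osc}) over $[t,t+1]$, we get $V'(x(t))\to0$. Thus in each time direction the set of limit points, which is the segment $[\liminf x,\limsup x]$, lies in $\mathrm{Cr}$. \qed

In \cite{Tr} the existence of $x_\pm$ is asserted without a condition on $\mathrm{Cr}$. Dymov \cite{Dym18} states convergence to a connected component of $\mathrm{Cr}$, and to a point when the critical points are isolated. The next proposition shows that our condition cannot be relaxed. The motion $\sin\log t$ is borrowed from an example for the wave equation \cite[Section 2.1]{KK}.

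\begin{prop}
\label{prop:flat}
Let $V$ be smooth, tend to $+\infty$ at infinity, and be constant on $[x_*-\delta,x_*+\delta]$, $\delta>0$. Put $c=(1+\nu^2)^{-2}$, $\rho=1$, $\kappa=\nu^2c$ and $V_0=V+Kx^2/2$. Then for suitable initial data {\bf H1}--{\bf H5} and {\bf T} hold with $\nu_0=0$, but $x(t)$ has no limit as $t\to+\infty$.
\end{prop}

{\it Proof}. Every function in the Sobolev space $H^1$ is the Fourier transform of an integrable function. This gives {\bf H5} and shows that $S(\tau)=\int\nu c^2\sin\nu\tau\,d\nu$ lies in $L_1$. Conditions {\bf H1}--{\bf H3} and {\bf T} are evident.

Take a smooth function $x$ with $|x-x_*|\le\delta$, equal to $x_*$ for $t\le0$ and to $x_*+\delta\sin\log t$ for $t\ge1$. Then $\dot x\in H^4$. Let $\xi_1$ be the solution of (\ref{2nd}) equal to $cx_*$ for $t\le0$. We have $\dot\xi_1=\nu c\int_0^\infty\sin\nu\tau\;\dot x(t-\tau)\,d\tau$, so that
$$
 P:=\dot x+\int c\,\dot\xi_1\,d\nu=\dot x+(S\chi_{\{\tau>0\}})*\dot x\in H^4 .
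$$
In other words, $\hat P/c\in L_2$. Define a real solution $\xi_2$ of $\ddot\xi_2=-\nu^2\xi_2$ by
$$
 \dot\xi_2+i\nu\xi_2=-e^{i\nu t}\,\hat P/(2\pi c).
$$
By Fourier inversion $\int c\,\dot\xi_2\,d\nu=-P$. Hence $\xi=\xi_1+\xi_2$ satisfies (\ref{2nd}), {\bf H4} and the identity $\dot x+\int c\,\dot\xi\,d\nu=0$. The derivative of this identity is $\ddot x=\ph-Kx$, which is (\ref{osc}) because $V'(x(t))\equiv0$. \qed

\section{Proof of Theorem \ref{theo:existence}}
\label{sec:existence}

This is the energy argument of \cite{Tr} in condensed form. Put $z=\sqrt\rho\,(\dot\xi+i\nu\xi)$ and $y=e^{-i\nu t}z$. Then $\EE=\|y\|^2$, while equation (\ref{2nd}) and the definition of $\ph$ become
\begin{equation}
\label{y}
 \dot y=e^{-i\nu t}\hat a\,\psi,\qquad \ph=\im\int\hat b\,e^{i\nu t}y\,d\nu .
\end{equation}
By {\bf H1} and {\bf H2}, (\ref{1st}) and (\ref{y}) form an ordinary differential equation for $(x,\dot x,y)\in TM\times L_2$. Its right-hand side is continuous, and locally Lipschitz in $(x,\dot x,y)$. By {\bf H4} and Picard's theorem there is a unique local solution.

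Since $\nu\hat b=\hat a\in L_2$, the curve $t\mapsto\hat be^{i\nu t}$ is $C^1$ in $L_2$. Therefore
$$
 \dot\ph=\re\int\hat az\,d\nu,\qquad
 \frac12\dot\EE=\psi\dot\ph,\qquad
 \frac d{dt}\Big(\frac12\langle A\dot x,\dot x\rangle+V_0\Big)=\dot\psi\ph ,
$$
and so $\dot E=0$. Completing the square, we have
$$
 E=\frac12\langle A\dot x,\dot x\rangle+V(x)+\frac12\|z-i\hat b\psi\|^2 .
$$
By {\bf H3}, $(x,\dot x)$ stays in a compact set. Hence $\psi$ and $\dot\psi$ are bounded, and then so are $\|z\|$, $\ph$, $\dot\ph$ and $\|\dot y\|$. At a finite endpoint of its interval of existence the solution would have a limit and could be continued. Thus it is global. Finally, (\ref{y}) gives
\begin{equation}
\label{duh}
 y(t)=y(0)+\hat a\hat\psi_t ,
\end{equation}
which implies (\ref{main}). \qed

\section{Spectra of $\psi$ and $\ph$}
\label{sec:spectra}

{\bf Proof of Theorem \ref{theo:main}(1)}. By (\ref{main}) and Lemma \ref{lem:fatou},
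\begin{equation}
\label{dom}
 \mu*\psi\in L_2\cap\CC_0\quad\mbox{whenever $\mu\in\MM$ and $|\hat\mu|\le\mathrm{const}\,|\hat a|$.}
\end{equation}
Taking $\mu=a$, we get $\hat a\hat\psi\in L_2$. Since $w*\psi=-2\pi i\,b*(a*\psi)$, the function $\hat w\hat\psi=-2\pi i\,\hat b\cdot\hat a\hat\psi$ is a product of two elements of $L_2$ and lies in $L_1$. Every $\lambda\in\sigma$ has a neighborhood on which $|\hat a|$ is bounded away from zero, and (\ref{dom}) applies to all $\hat\mu\in\hat\MM$ supported there. So $\lambda\notin\ssupp\hat\psi$. \qed

{\bf Proof of Theorem \ref{theo:main}(2)}. As in \cite{Tr}, we substitute (\ref{duh}) into the formula (\ref{y}) for $\ph$:
$$
 \ph(t)=\im\int e^{i\nu t}\,\hat b\,y(0)\,d\nu+\int_0^tk(\tau)\,\psi(t-\tau)\,d\tau .
$$
As $t\to\pm\infty$, the first term tends to zero by the Riemann--Lebesgue lemma. The second differs from $(w_\diamond^\pm*\psi)(t)$ by $\int_t^{\pm\infty}k(\tau)\psi(t-\tau)\,d\tau$, which tends to zero because $k\in L_1$. The function $\thet^\pm=\ph-w_\diamond^\pm*\psi$ is also bounded and Lipschitz, so it lies in $\CC_0^\pm$. \qed

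\section{Two lemmas on bounded functions}
\label{sec:lemmas}

In this section $u:\mR\to\mC$ is bounded and has a Lipschitz constant $L$.

\begin{lem}
\label{lem:fatou}
If $\mu\in\MM$ and $\sup_t\|\hat\mu\hat u_t\|<\infty$, then $\mu*u\in L_2\cap\CC_0$.
\end{lem}

{\it Proof}. The function $\mu*(\chi_{[-T,T]}u)$ has Fourier transform $\hat\mu\,(\hat u_T-\hat u_{-T})$. By Plancherel's theorem its $L_2$-norm is bounded in $T$. As $T\to\infty$, it converges to $\mu*u$ at every point. By Fatou's lemma $\mu*u\in L_2$. The function $\mu*u$ is also Lipschitz, and a Lipschitz function in $L_2$ tends to zero at infinity. \qed

The second lemma is an easy variant of the Tauberian theorems of Ingham \cite{Ing} and Arendt--Batty \cite{AB}. The cut-off in its proof is a standard device in that subject, see for instance \cite{CS}.

\begin{lem}
\label{lem:taub}
Let $\Lambda\subset\mR$ be finite. Suppose that

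(a) $\sup_t\|\hat u_t\|_{L_2(J)}<\infty$ for every compact $J\subset\mR\setminus\Lambda$,

(b) $\sup_t|\hat u_t(\lambda)|<\infty$ for every $\lambda\in\Lambda$.

\noindent
Then $u\in\CC_0$.
\end{lem}

{\it Proof}. Fix a smooth compactly supported function $\hat h$ equal to $1$ near zero, and let $h_r(\tau)=rh(r\tau)$. Put
$$
 \mu=h_{1/\eps}-\sum_{\lambda\in\Lambda}e^{i\lambda\tau}h_\eps,\qquad
 \hat\mu(\nu)=\hat h(\eps\nu)-\sum_{\lambda\in\Lambda}\hat h\Big(\frac{\nu-\lambda}\eps\Big).
$$
For small $\eps>0$ the support of $\hat\mu$ is a compact subset of $\mR\setminus\Lambda$. By (a) and Lemma \ref{lem:fatou}, $\mu*u\in\CC_0$. Since $\int h\,d\tau=1$, we have
$$
 |u-h_{1/\eps}*u|\le\eps L\int|\tau h(\tau)|\,d\tau .
$$
For $\lambda\in\Lambda$ integration by parts gives
$$
 \big|\big((e^{i\lambda\tau}h_\eps)*u\big)(t)\big|
 =\Big|\int h_\eps'(t-s)\,\hat u_s(\lambda)\,ds\Big|
 \le\eps\,\|h'\|_{L_1}\sup_s|\hat u_s(\lambda)| .
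$$
By (b) it follows that $\sup|u-\mu*u|=O(\eps)$. Thus $u$ is a uniform limit of functions from $\CC_0$, and so $u\in\CC_0$. \qed

\begin{thebibliography}{00}
\bibitem{AB} Arendt W., Batty C.J.K. Tauberian theorems and stability of one-parameter semigroups. Trans. Amer. Math. Soc. 306 (1988), 837--852.
\bibitem{CS} Chill R., Seifert D. Quantified versions of Ingham's theorem. Bull. London Math. Soc. 48 (2016), 519--532; arXiv:1504.00385.
\bibitem{Din} Dinariev O.Yu. On dissipative phenomena of the interaction of Hamiltonian systems. Siberian Math. J. 44 (2003), 61--72.
\bibitem{Dym12} Dymov A.V. Dissipative effects in a linear Lagrangian system with infinitely many degrees of freedom. Izv. Math. 76 (2012), 1116--1149.
\bibitem{Dym18} Dymov A.V. Asymptotic behavior of a network of oscillators coupled to thermostats of finite energy. Russ. J. Math. Phys. 25 (2018), 183--199; arXiv:1711.00778.
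\bibitem{Ing} Ingham A.E. On Wiener's method in Tauberian theorems. Proc. London Math. Soc. (2) 38 (1935), 458--480.
\bibitem{KK} Komech A., Kopylova E. Attractors of Hamilton nonlinear partial differential equations. arXiv:1907.06998.
\bibitem{KSK} Komech A., Spohn H., Kunze M. Long-time asymptotics for a classical particle interacting with a scalar wave field. Comm. Partial Diff. Eq. 22 (1997), 307--335.
\bibitem{Sau} Saulin S.M. Dissipation effects in infinite-dimensional Hamiltonian systems. Theoret. and Math. Phys. 191 (2017), 537--557.
\bibitem{Tr} Treschev D. Oscillator and thermostat. arXiv:0912.1186; Discrete Contin. Dyn. Syst. 28 (2010), 1693--1712.
\end{thebibliography}

\end{document}
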